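# Prescribing the fold of a folded Weinstein structure and the dividing set of a convex hypersurface

Claude

*Autonomous unpublished manuscript*

**Abstract.** Breen proved that every closed stably almost complex $2n$-manifold has a folded Weinstein structure. His proof uses the convex approximation theorem of Honda and Huang and gives no control of the fold. For $2n\ge 6$ we determine exactly which hypersurfaces occur as folds. We also show that each of them, up to isotopy, is the dividing set of a $C^0$-small convex perturbation inside any given contact germ of the appropriate class. For $2n=4$ this is false, but the simple homotopy types of both halves can still be prescribed. As a consequence, a simply connected closed 4-manifold has a folded Weinstein structure with contractible negative half if and only if $b_2^+$ is even.

## 1. Introduction

Throughout, $\Sigma$ is a closed connected oriented smooth manifold of dimension $2n\ge4$, and contact structures are cooriented.

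Let $\phi:\Sigma\to\mathbb R$ be a Morse function with regular level $\Gamma=\{\phi=0\}$, and put $R_+=\{\phi\le0\}$ and $R_-=\{\phi\ge0\}$. Following [Br], a 1-form $\lambda$ together with $\phi$ is a **folded Weinstein structure** with fold $\Gamma$ if:

- $\pm(d\lambda)^n>0$ on the interior of $R_\pm$, and $(d\lambda)^n$ vanishes transversally along $\Gamma$;
- $\lambda$ restricts to a positive contact form on $\Gamma=\partial R_+$;
- the Liouville field of $\lambda$ is gradient-like for $\pm\phi$ on the interior of $R_\pm$.

The form $\lambda-\phi\,dt$ is then contact on $\Sigma\times\mathbb R$ (see §2). Its kernel defines a stable almost complex structure on $\Sigma$, whose homotopy class we call the **class** of $(\lambda,\phi)$.

A hypersurface $\Sigma$ in a contact manifold is **Weinstein convex** if its characteristic foliation is gradient-like for such a function $\phi$, with the positive singular points in $R_+$ and the negative ones in $R_-$. It is then convex, with dividing set $\Gamma$.

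### Previous results

- Cannas da Silva [Ca] constructed folded symplectic forms on all stably almost complex closed manifolds of even dimension. Breen [Br, Theorem 1.6] upgraded these to folded Weinstein structures, with no control of $R_\pm$.
- Honda and Huang proved that every closed hypersurface is $C^0$-close to a Weinstein convex one ([BCHH], see also [EP]). The dividing set is not controlled.
- Breen and Christian [BC, §1.2] realized many convex decompositions of the boundary of a neighbourhood of a Weinstein hypersurface. For example, the double of any contractible Weinstein domain occurs as a convex sphere in a Darboux ball. In these results $R_+$ and $R_-$ are equivalent to each other.
- Hajduk and Walczak [HW, §9] raised the problem of matching the two contact structures on the common boundary of a given decomposition. For $2n\ge6$, Lazarev [Lz, §1.2] proved that Weinstein domains with almost contactomorphic boundaries acquire contactomorphic boundaries after smoothly trivial cobordisms are attached. This gives no control of the resulting contact germ. His 4-dimensional version adds 2-handles and so changes the homotopy types.
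- In dimension 4, Akbulut and Matveyev [AM] obtained two Stein halves with controlled homotopy types, without matching the contact structures. Baykur [Ba] matched the contact structures, without prescribing the homotopy types.

### New results

A **splitting** of $\Sigma$ is a decomposition $W=(W_+,W_-)$ along a hypersurface in which both halves have handle decompositions with all indices at most $n$. Its **defect** is
$$d(W)=\chi(W_+)-\chi(W_-).$$
Two splittings $W,W'$ are **isotopic** if an isotopy of $\Sigma$ carries $W_\pm$ to $W'_\pm$. They are **homotopy equivalent over $\Sigma$** if there are simple homotopy equivalences $W_\pm\to W'_\pm$ that commute up to homotopy with the inclusions into $\Sigma$.

**Theorem 1.** *Let $\Sigma$ be a hypersurface in any contact manifold $(M^{2n+1},\xi)$, and let $W$ be a splitting of $\Sigma$ with*
$$d(W)=\langle e(\xi),[\Sigma]\rangle .$$
*Then there is an arbitrarily $C^0$-small isotopy $f_\tau:\Sigma\to M$, starting at the inclusion, such that $f_1(\Sigma)$ is Weinstein convex and the splitting $(f_1^{-1}R_+,f_1^{-1}R_-)$ is*

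1. *isotopic to $W$, if $n\ge3$;*
2. *homotopy equivalent to $W$ over $\Sigma$, if $n=2$.*

The hypotheses on $W$ are necessary (Lemma 2.1). The isotopy of $\Sigma$ that carries $f_1^{-1}R_\pm$ to $W_\pm$ is not claimed to be small.

**Theorem 2.** *Let $J$ be a stable almost complex structure on $\Sigma$.*

1. *Let $n\ge3$, and let $\Sigma=W_+\cup W_-$ be any decomposition along a hypersurface. There is a folded Weinstein structure of class $J$ with $R_\pm=W_\pm$ if and only if $W$ is a splitting and $d(W)=\langle c_n(J),[\Sigma]\rangle$.*
2. *Let $n=2$. A splitting $W$ is homotopy equivalent over $\Sigma$ to the splitting of a folded Weinstein structure of class $J$ if and only if $d(W)=\langle c_2(J),[\Sigma]\rangle$.*

*In both cases the structure can be induced by a hypersurface $C^0$-close to $\Sigma\times0$ in any given contact structure of class $J$ on $\Sigma\times\mathbb R$.*

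**Corollary 3.** *A simply connected closed oriented 4-manifold has a folded Weinstein structure with $R_-$ contractible if and only if $b_2^+$ is even. In that case $R_+$ can also be taken simply connected. In particular, every homotopy 4-sphere is a union of two contractible Weinstein domains glued by a contactomorphism.*

To my knowledge, Theorem 1, Theorem 2(2) and Corollary 3 are new. The existence statement in Theorem 2(1), without control of the contact germ, can also be approached through [Lz]; we do not use that work. By [Br, Theorem 1.8], all the structures in Theorem 2 have compatible folded Lefschetz fibrations.

### Examples and sharpness

The sphere $S^{2n}$ splits as $(S^n\times D^n)\cup(S^{n-1}\times D^{n+1})$. Take the connected sum of $k\geq1$ copies of this splitting with $k$ copies in which the halves are exchanged. The result has defect $0$. So for $n\ge3$ the unit sphere in standard contact $\mathbb R^{2n+1}$ is a $C^0$-limit of convex spheres with dividing set $\#_{2k}(S^{n-1}\times S^n)$.

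For $n=2$ the same splitting is not realized by any folded Weinstein structure. Indeed, by a theorem of Eliashberg, every Stein filling of $\#_{2k}(S^1\times S^2)$ is a 1-handlebody [CE, Chapter 16]. Thus part (1) of both theorems fails for $n=2$.

For $n=1$ even the homotopy version of Theorem 1 fails, because a convex sphere in a tight 3-manifold has connected dividing set.

### Method

By Cerf theory, any two handle decompositions are related by births and handle slides. The key step, Lemma 4.1, shows that two Legendrians can be made to cross once by a contact isotopy with arbitrarily small Hamiltonian. The crossing can follow any homotopy class of arcs and have either sign. Middle-dimensional handles of a hypersurface can therefore be slid over each other by $C^0$-small perturbations, even when one is positive and the other negative.

The passage of a connecting orbit from a negative to a positive zero is the bypass bifurcation of [BCHH]. Shrinking Hamiltonians by contact dilations is a familiar device; see for example [Na].

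## 2. Characteristic fields

Let $\Sigma\subset(M,\ker\alpha)$, put $\beta=\alpha|_\Sigma$, and fix a positive volume form $\rho$ on $\Sigma$. Define a vector field $X$ and a function $g$ by
$$\iota_X\rho=n\,\beta\wedge(d\beta)^{n-1},\qquad (d\beta)^n=g\rho .$$
We call any positive multiple of $X$ a **characteristic field**. At a zero of $X$ we have $g\neq0$, and the sign of $g$ is the **sign** of the zero. Reversing the orientation of $\Sigma$ reverses $X$ and all signs.

A **Lyapunov function** is a Morse function $\phi$ with $d\phi(X)\ge c(|X|^2+|d\phi|^2)$ for some $c>0$. The index of a zero is the dimension of its stable manifold.

We use four known facts.

**(F1)** We have $\beta(X)=0$, and the flow of $X$ preserves $\beta$ up to a positive factor. The form $\beta$ is contact on any hypersurface $Y\subset\Sigma$ transverse to $X$. On a flow box $Y\times[0,1]$ it is therefore a positive multiple of $\beta|_Y$.

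**(F2)** The form $\beta$, up to a positive factor, determines the germ of the contact structure along $\Sigma$ (Givental; see [EP, Proposition 3.2]). The same holds along a flow box.

**(F3)** A hyperbolic positive zero has index at most $n$, and a hyperbolic negative zero has index at least $n$. If the index is $n$, then both invariant manifolds meet any transverse hypersurface in Legendrian submanifolds.

Indeed, near the zero $X/g$ is the Liouville field of $\beta$. Its stable manifold is isotropic and its unstable manifold is coisotropic [CE, Proposition 11.9]. In index $n$ both are Lagrangian and tangent to the Liouville field, so $\beta$ vanishes on them near the zero. By (F1) it vanishes on them everywhere.

**(F4)** After a $C^0$-small isotopy of $\Sigma$, the field $X$ is Morse–Smale and has a Lyapunov function (Honda–Huang [BCHH]; in this form, [EP, Theorem 3.11 and Lemma 2.1]).

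The next lemma is essentially due to Giroux and Breen; compare [Br, §4.1] and [EP, Lemma 3.10].

**Lemma 2.1.** *Suppose that $X$ has a Lyapunov function $\phi$ which is negative at the positive zeros and positive at the negative zeros.*

*(a) The pair $(R_+,R_-)$ is a splitting of defect $\langle e(\xi),[\Sigma]\rangle$.*

*(b) For a suitable function $h$, the form $\lambda=e^h\beta$ and the function $\phi$ form a folded Weinstein structure, and $\lambda-\phi\,dt$ defines the germ of $\xi$ along $\Sigma$.*

*Conversely, every folded Weinstein structure arises in this way.*

*Proof.* (a) The pair is a splitting by (F3). The field $X$ is a section of both $T\Sigma$ and $\xi|_\Sigma$. At a zero these two spaces coincide, and their orientations agree exactly when the zero is positive. Hence
$$\langle e(\xi),[\Sigma]\rangle=\sum_{p\text{ positive}}(-1)^{\operatorname{ind}p}-\sum_{p\text{ negative}}(-1)^{\operatorname{ind}p}=\chi(R_+)-\chi(R_-).$$

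(b) For $\lambda=e^h\beta$ put $G=g+dh(X)$. Then
$$(d\lambda)^n=e^{nh}G\rho,\qquad n\,\lambda\wedge(d\lambda)^{n-1}=e^{nh}\iota_X\rho .$$
Choose $h_0$, supported away from the zeros, with $dh_0(X)=-g$ near $\Gamma$. Put $h=h_0-K\phi^2$, so that
$$G=g+dh_0(X)-2K\phi\,d\phi(X).$$
For every $K>0$, the function $G$ has the sign of $-\phi$ near $\Gamma$ and near the zeros, and it vanishes transversally on $\Gamma$. For large $K$ it has the sign of $-\phi$ everywhere.

The Liouville field is $X/G$, and $\lambda|_\Gamma$ is a positive contact form because $X$ points out of $R_+$. So $(\lambda,\phi)$ is folded Weinstein. For $\alpha'=\lambda-\phi\,dt$ we have
$$\alpha'\wedge(d\alpha')^n=e^{nh}\big(-\phi G+d\phi(X)\big)\,dt\wedge\rho>0 ,$$
and (F2) identifies the germs.

For the converse, apply the last formula with $\beta=\lambda$ and $h=0$. ∎

## 3. Middle-dimensional handles

This section involves only smooth topology.

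### 3.1. Layered fields

Call a vector field $X$ on $\Sigma$ **layered** if it has a Lyapunov function and no nonconstant trajectory runs from a zero of index $\ge n$ to a zero of index $\le n$. A Morse–Smale field with a Lyapunov function is layered.

By the rearrangement of critical values ([La, Lemma 2.1]), a layered field gives a decomposition
$$\Sigma=A\cup C\cup B$$
along two regular levels. Here $A$ contains the zeros of index less than $n$, $B$ contains those of index greater than $n$, and $C$ contains the zeros $p_1,\dots,p_m$ of index $n$. The critical values of the $p_i$ can be put in any order. Since $n\ge2$, the pieces $A$ and $B$ and their boundaries are connected.

Let $D_i\subset C$ be the stable disc of $p_i$ (the core) and $D_i^*\subset C$ its unstable disc (the cocore). Thus $\partial D_i\subset\partial A$ and $\partial D_i^*\subset\partial B$. Put
$$N=\operatorname{int}C\setminus\bigcup_i(D_i\cup D_i^*).$$
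This is a connected open set, filled by trajectories running from $\partial A$ to $\partial B$.

For $I\subset\{1,\dots,m\}$, choose a Lyapunov function that is negative at the zeros in $A$ and at the $p_i$ with $i\in I$, and positive at the other zeros. Its zero level defines a splitting $W(X,I)$, which is well defined up to isotopy. We may take $W_+(X,I)$ to be a thin neighbourhood of $A\cup\bigcup_{i\in I}D_i$. Alternatively, we may take $W_-(X,I)$ to be a thin neighbourhood of $B\cup\bigcup_{j\notin I}D_j^*$.

Every splitting has the form $W(X,I)$ with $X$ Morse–Smale: glue Morse functions on its two halves and take a generic gradient.

### 3.2. Moves

A **stabilization** is the birth of a cancelling pair of zeros, of indices $(n-1,n)$ or $(n,n+1)$, in a thin flow box in $N$. By Cerf's uniqueness of births, each kind is unique up to isotopy and deformation of the field. In the first case we add the new index-$n$ zero to $I$, and in the second we do not. With this convention the isotopy class of $W(X,I)$ is unchanged.

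To define a **slide of $p_i$ over $p_j$**, take a regular level $Y\subset C$ with $p_j$ below it and $p_i$ above it. Put
$$L=D_i\cap Y,\qquad L^*=D_j^*\cap Y .$$
Let $\delta\subset Y$ be an arc from $L$ to $L^*$ with interior in $N$. Let $U\subset Y$ be a thin ball around $\delta$ that meets $L$ and $L^*$ in standard discs and misses all other cores and cocores. Take an isotopy $\psi_s$, supported in $U$, during which $\psi_s(L^*)$ crosses $L$ exactly once, transversally. Now change $X$ in a thin slab $Y\times[0,1]$ so that its holonomy across the slab becomes $\psi_1$. The new field is layered, with the same $A$, $B$ and zeros.

A **neutral move** is either a deformation through layered fields with $A$ and $B$ fixed, or a change of the field in the interior of $A\cup B$.

**Theorem 3.1 (Cerf).** *Let two Morse–Smale fields on $\Sigma$ have Lyapunov functions. After stabilizing both, and moving the second by an isotopy of $\Sigma$, they have the same $A$ and $B$ and are related by finitely many slides and neutral moves.*

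This is the usual theorem on ordered handle decompositions [Ce], with only the middle handles recorded. Two ordered Morse functions are joined by a generic path of ordered functions with all births at the start and all deaths at the end, placed in thin flow boxes [La, Theorem 1.3 and Lemma 2.5]. In between, a generic path of gradients has finitely many handle slides [La, 1.5]. An ambient isotopy keeps $A$ and $B$ fixed, and the events not involving index $n$ occur inside $A\cup B$.

### 3.3. The type of a zero

Fix base points in $A$ and $B$ and a path $c$ between them. Put $\pi=\pi_1\Sigma$, and use $c$ to form the fibre product
$$P=\{(\gamma,\gamma')\in\pi_1A\times\pi_1B:\ \gamma\text{ and }\gamma'\text{ have the same image in }\pi\}.$$

A **marking** of $p_i$ consists of:

- orientations of $D_i$ and $D_i^*$ with $D_i\cdot D_i^*=+1$;
- a path $u_i$ in $A$ from the base point to $\partial D_i$, and a path $v_i$ in $B$ from the base point to $\partial D_i^*$.

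We require that $u_i$ and $cv_i$, continued inside the discs to $p_i$, are homotopic in $\Sigma$ relative to their endpoints. A marking determines a pair
$$(a_i,b_i)=([D_i],[D_i^*])\in\pi_n(A\cup C,A)\times\pi_n(B\cup C,B).$$
The **type** of $p_i$ is the set of all pairs obtained from markings. It is a single orbit under the action of $P$ and simultaneous inversion. Neutral moves preserve types.

We write these groups multiplicatively, since for $n=2$ they need not be abelian. In that case conjugation by $a$ is the action of $\partial a$, which maps trivially to $\pi$. So conjugating $a_i$ or $b_i$ within its own group does not change the type.

Let $\delta$ be an arc as in §3.2. Shorten it slightly, flow it down to $\partial A$, and join its ends to the nearby spheres. This gives a path $\delta_A$ from $\partial D_i$ to $\partial D_j$. Flowing up gives a path $\delta_B$ from $\partial D_i^*$ to $\partial D_j^*$. Markings of $p_i$ and $p_j$ are **compatible with $\delta$** if
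$$u_j\simeq u_i\delta_A\ \text{ in }A,\qquad v_j\simeq v_i\delta_B\ \text{ in }B,$$
where the paths are joined up by some arcs in the boundary spheres.

**Lemma 3.2.** *Every arc $\delta$ is compatible with some markings. Any markings of $p_i$ and $p_j$ are compatible with some arc.*

*Proof.* Continue $\delta_A$ and $\delta_B$ inside the discs to paths from $p_i$ to $p_j$. The trajectories through $\delta$ give a homotopy in $\Sigma$ between these two paths. So if $(u_i,v_i)$ marks $p_i$, then $(u_i\delta_A,v_i\delta_B)$ marks $p_j$. This proves the first statement.

For the second, consider the open sets
$$O_A=\Sigma\setminus\Big(B\cup\bigcup_kD_k^*\Big),\qquad O_B=\Sigma\setminus\Big(A\cup\bigcup_kD_k\Big).$$
They retract along the flow to $A$ and $B$. Their intersection is $N$, and their union is $\Sigma\setminus\{p_1,\dots,p_m\}$.

The map $\pi_1N\to\pi_1A$ is onto, because the spheres $\partial D_k$ have codimension $n\ge2$ in $\partial A$, and $A$ has a spine of codimension at least $3$. The same holds for $B$. Let $K_A$ and $K_B$ be the two kernels. By van Kampen's theorem, $\pi=\pi_1N/K_AK_B$.

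It follows that $\pi_1N$ maps onto the fibre product of $\pi_1A$ and $\pi_1B$ over $\pi$. Indeed, if $\gamma,\gamma'\in\pi_1N$ satisfy $\gamma^{-1}\gamma'=k_Ak_B$, then $\gamma k_A$ is congruent to $\gamma$ modulo $K_A$ and to $\gamma'$ modulo $K_B$.

Now take any arc. The marking of $p_j$ that it induces from the marking of $p_i$ differs from the given one by a pair of loops, in $A$ and in $B$, with the same image in $\pi$. Represent this pair by a single loop in $N\cap Y$, and insert that loop near the end of the arc. The result can be made embedded since $\dim Y\ge3$. ∎

**Lemma 3.3.** *For markings compatible with $\delta$, a slide of $p_i$ over $p_j$ along $\delta$ changes the types by*
$$(a_i,b_i),\ (a_j,b_j)\ \longmapsto\ (a_ia_j^{\varepsilon},\,b_i),\ (a_j,\,b_jb_i^{-\varepsilon}).\tag{1}$$
*The sign $\varepsilon=\pm1$ changes when the sign of the crossing changes. All other types are unchanged.*

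*Proof.* This is the handle addition formula, applied to cores and cocores together. Only $D_i$ and $D_j^*$ change. If the marking paths end on trajectories that miss $U$, then they remain markings after the slide.

Below the slab, the stable sphere of $p_i$ becomes $\psi_1^{-1}(L)$. The isotopy $\psi_s^{-1}(L)$ is stationary outside $U$, and its trace meets $L^*$ once, transversally. The pair $(U,U\setminus L^*)$ is homotopy equivalent to a normal $n$-disc of $L^*$ relative to its boundary. So the moving part of the trace is homotopic to one normal disc, joined to $L$ along $\delta$ and oriented by the sign of the crossing.

A normal disc, extended by the backward flow of its boundary, is homotopic in $(A\cup C,A)$ to $D_j$. The new core is therefore homotopic to the boundary sum of $D_i$ and $\pm D_j$ along $\delta_A$. Its class is conjugate to $a_ia_j^\varepsilon$.

The same argument for $-X$ shows that the class of the new cocore of $p_j$ is conjugate to $b_jb_i^{\varepsilon'}$. The two new discs are disjoint, so their intersection number $\varepsilon+\varepsilon'$ vanishes. ∎

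**Lemma 3.4.** *Three moves of the form (1) exchange the types of $p_i$ and $p_j$.*

*Proof.* Start with $(a,b),(a',b')$. Slide $p_i$ over $p_j$ with $\varepsilon=1$, then $p_j$ over $p_i$ with $\varepsilon=-1$, and then $p_i$ over $p_j$ with $\varepsilon=1$. The successive results are
$$\begin{aligned}
&(aa',\ b),&&(a',\ b'b^{-1});\\
&(aa',\ bb'b^{-1}),&&(a^{-1},\ b'b^{-1});\\
&(aa'a^{-1},\ bb'b^{-1}),&&(a^{-1},\ b^{-1}).
\end{aligned}$$
The last two pairs have the types of $(a',b')$ and $(a,b)$. ∎

**Lemma 3.5.** *Let $X$ and $X'$ be layered fields with the same $A$ and $B$, such that $p_k$ and $p'_k$ have the same type for every $k$. Then, for every $I$, the splittings $W(X,I)$ and $W(X',I)$ are homotopy equivalent over $\Sigma$. If $n\ge3$, they are isotopic.*

*Proof.* The half $W_+(X,I)$ collapses to $A\cup\bigcup_{i\in I}D_i$. Up to reflection, the characteristic maps of $D_i$ and $D_i'$ are homotopic as maps into $(\Sigma,A)$. These homotopies give a simple homotopy equivalence $W_+(X,I)\to W_+(X',I)$ that commutes up to homotopy with the inclusions. The cocores and $B$ give the same conclusion for the negative halves.

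Now let $n\ge3$, so that $A$, $C$ and $A\cup C$ all have fundamental group $\pi$. Take $i\in I$ and $j\notin I$. The $\mathbb Z[\pi]$-valued intersection number of $D_i$ with $D_j'^*$ vanishes, because $D_i$ is homotopic in $(A\cup C,A)$ to $D_i'$, which misses $D_j'^*$. The Whitney trick then gives an isotopy, supported in the interior of $C$, that moves $\bigcup_{i\in I}D_i$ off $\bigcup_{j\notin I}D_j'^*$. After this isotopy we may assume that
$$V:=W_+(X,I)\ \subset\ \operatorname{int}V',\qquad V':=W_+(X',I).$$

The module $H_n(V',A;\mathbb Z[\pi])$ is the summand of $H_n(A\cup C,A;\mathbb Z[\pi])$ with basis $[D_i']$, $i\in I$. Each $[D_i]$ equals $[D'_i]$ up to a factor in $\pm\pi$. Hence the inclusion $V\subset V'$ is a simple homotopy equivalence.

Put $E=V'\setminus\operatorname{int}V$. The spines of $V$ and $V'$ have codimension at least $3$, so $E$ and both of its ends have fundamental group $\pi$. By excision and duality, $E$ is an $h$-cobordism with zero torsion. Since $\dim E\ge6$, the $s$-cobordism theorem shows that $E$ is a product. So $V$ is isotopic to $V'$. ∎

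## 4. Realizing the moves by small perturbations

**Lemma 4.1.** *Let $L$ and $L^*$ be disjoint closed oriented Legendrian submanifolds of $(Y^{2n-1},\ker\alpha_Y)$, with $n\ge2$. Let $\delta$ be an arc from $L$ to $L^*$ whose interior misses both. Fix a sign and a number $\eta>0$.*

*After a $C^0$-small deformation of $\delta$ through such arcs, there is a contact isotopy $\psi_s$, $s\in[0,1]$, supported in a thin ball around $\delta$, such that:*

1. *its Hamiltonian satisfies $|H|<\eta$ and vanishes for $s$ near $0$ and $1$;*
2. *$\psi_s(L^*)$ crosses $L$ exactly once, transversally and with the given sign.*

*Proof.* **Step 1: a model crossing.** Work in $J^1\mathbb R^{n-1}$ with $\alpha_0=dz-y\cdot dx$. Consider the disjoint Legendrian planes
$$L_0=j^1(0)=\{y=0,\ z=0\},\qquad L_1=j^1(x_1)=\{y=e_1,\ z=x_1\}.$$
A Legendrian $j^1f$ meets $L_0$ exactly at the critical points of $f$ with value $0$.

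Choose a Morse function $f$ that equals $x_1$ outside a compact set $Q$ and has exactly two critical points, with distinct values. Put
$$f_a(x)=f(x-ae_1)+a .$$
This function equals $x_1$ outside $Q+ae_1$. For large $a$, both $x_1$ and $f_a$ are positive on $Q+ae_1$. So along the linear path from $x_1$ to $f_a$, zero is never a critical value.

Continue this path by decreasing $a$ until exactly one critical value has become negative. The resulting Legendrian isotopy of $L_1$ crosses $L_0$ once. The crossing is transverse, because $(w,a)\mapsto(df(w),f(w)+a)$ is a local diffeomorphism at a nondegenerate critical point.

Extend this Legendrian isotopy to a compactly supported contact isotopy $\psi^0_s$, stationary near $s=0,1$. Let $H^0$ be its Hamiltonian. Choose $K>1$ such that $|y_1|<K$ on its support.

**Step 2: scaling.** Write $x=(x_1,x')$ and $y=(y_1,y')$, and put
$$\sigma_r(x_1,x',y_1,y',z)=(r^2x_1,\ rx',\ y_1,\ ry',\ r^2z).$$
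Then $\sigma_r^*\alpha_0=r^2\alpha_0$, and $\sigma_r$ preserves both $L_0$ and $L_1$. The isotopy $\sigma_r\psi_s^0\sigma_r^{-1}$ therefore still produces exactly one transverse crossing, and its Hamiltonian is $r^2H^0\circ\sigma_r^{-1}$. As $r\to0$, its support enters every neighbourhood of the isotropic segment
$$S=\{x=0,\ y'=0,\ z=0,\ |y_1|\le K\}.$$
This segment meets $L_0$ only at $y_1=0$, and meets $L_1$ only at $y_1=1$.

**Step 3: embedding the model.** Near these two points of $S$, choose coorientation-preserving contact charts $\kappa_0$ and $\kappa_1$ into $Y$. Choose them to send the two points to the ends of $\delta$, and to identify $L_0$ with $L$ and $L_1$ with $L^*$ locally. They exist by the Legendrian neighbourhood theorem.

Deform $\delta$ near its ends so that it follows the images of $S$. This is possible because the normal spheres of $L$ and $L^*$ are connected. Then approximate $\delta$ by an embedded isotropic arc, relative to these end pieces, and prolong it slightly inside the two charts. We obtain an isotropic embedding of $S$ that agrees with $\kappa_0$ and $\kappa_1$ near the two points and meets $L\cup L^*$ only at those points.

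The trivializations of the conformal symplectic normal bundle given by the two charts extend over $S$, since the structure group is connected. The relative isotropic neighbourhood theorem now extends the two charts to a contact embedding $\kappa$ of a thin convex neighbourhood $O$ of $S$, with
$$\kappa^{-1}(L)=L_0\cap O,\qquad \kappa^{-1}(L^*)=L_1\cap O .$$
We have $\kappa^*\alpha_Y=\mu\alpha_0$, where $\mu$ is bounded and independent of $r$. Transport the isotopy of Step 2 by $\kappa$. For small $r$ it is supported in $\kappa(O)$, and its Hamiltonian is bounded by $r^2\sup\mu\,\max|H^0|<\eta$.

**Step 4: the sign.** The map that negates $x_1$ and $y_1$ and fixes the other coordinates preserves $\alpha_0$ and $L_0$, but it reverses the orientation of $L_0$. Precompose $\kappa_0$ with this map, keep $\kappa_1$, and repeat Step 3 with the same $\delta$. The ambient orientation and the orientation induced on $L_1$ are unchanged, while the one induced on $L_0$ is reversed. So the crossing has the opposite sign. ∎

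In the next two propositions the perturbed hypersurface is a graph over $\Sigma$ in a collar chart, and we identify it with $\Sigma$ by projection.

**Proposition 4.2.** *Suppose that the characteristic field of $\Sigma\subset(M,\xi)$ is layered. For any $i\ne j$, any markings of $p_i$ and $p_j$, and any $\varepsilon=\pm1$, an arbitrarily $C^0$-small isotopy of $\Sigma$ in $M$ realizes the change of types (1). The new characteristic field is layered, with the same $A$, $B$, zeros and signs.*

*Proof.* Choose $Y$, $L$ and $L^*$ as in §3.2. By Lemma 3.2, choose an arc $\delta$ compatible with the markings. By (F3), the spheres $L$ and $L^*$ are Legendrian for $\alpha_Y=\beta|_Y$, whatever the signs of $p_i$ and $p_j$.

By (F1) and (F2), a slab $Y\times[0,1]\subset\Sigma$ has a neighbourhood in $M$ of the form
$$\big(Y\times[0,1]_s\times(-t_0,t_0)_t,\ \ker(\alpha_Y-t\,ds)\big),$$
which meets $\Sigma$ in $\{t=0\}$. Having fixed this neighbourhood, apply Lemma 4.1 with $\eta<t_0$ as small as desired. Move the slab to the graph $\{t=H\}$ through the graphs of $\tau H$, $\tau\in[0,1]$.

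On the final graph the induced form is $\beta'=\alpha_Y-H\,ds$. Let $Z_s$ be the contact field generating $\psi_s$, and let $R$ be the Reeb field of $\alpha_Y$. Then
$$\alpha_Y(Z_s)=H,\qquad \iota_{Z_s}d\alpha_Y=dH(R)\,\alpha_Y-d_YH .$$
For $X'=\partial_s+Z_s$ these equations give
$$\beta'(X')=0,\qquad \iota_{X'}d\beta'=dH(R)\,\beta' .$$
So $X'$ is a characteristic field on the graph. It has no zeros in the slab, and its holonomy is $\psi_1$. This is a slide along an arc homotopic to $\delta$, with either sign available, and Lemma 3.3 applies. ∎

**Proposition 4.3.** *Suppose that the characteristic field of $\Sigma\subset(M,\xi)$ is layered. Then each kind of stabilization is realized by an arbitrarily $C^0$-small isotopy of $\Sigma$ in $M$. The new zeros are positive for indices $(n-1,n)$ and negative for indices $(n,n+1)$.*

*Proof.* Take a thin flow box in $N$ over a Darboux ball in a regular level. Let $s\in[-1,1]$ be an increasing affine function of the Lyapunov function, and let $w=(x,y,z)$ be the Darboux coordinates. By (F1) and (F2), the contact structure near the box is $\ker(dt+e^s\alpha_0)$, with $\Sigma=\{t=0\}$.

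We use the creation theorem [CE, Proposition 12.21]. It states that in a Weinstein cobordism without critical points, a cancelling pair of indices $(k-1,k)$, $1\le k\le n$, can be created by a Weinstein homotopy that fixes the symplectic form and is supported near a given interior point.

The resulting change of Liouville form is closed and supported in a ball, so it has a compactly supported primitive. Thus there is a compactly supported function $F$ on $(-1,1)\times\mathbb R^{2n-1}$ such that the Liouville field of $e^s\alpha_0+dF$ is obtained from $\partial_s$ by a birth of indices $(n-1,n)$.

Put
$$\Delta_r(s,x,y,z)=(s,rx,ry,r^2z),\qquad F_r=r^2F\circ\Delta_r^{-1}.$$
Then
$$\Delta_r^*(e^s\alpha_0+dF_r)=r^2(e^s\alpha_0+dF).$$
For small $r$, the function $F_r$ is supported in our box and is arbitrarily $C^0$-small. The form induced on the graph $\{t=F_r\}$ is $e^s\alpha_0+dF_r$. So this graph realizes the birth, and both new zeros are positive.

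For indices $(n,n+1)$, reverse the orientation of $\Sigma$. ∎

## 5. Proofs of the theorems

**Proof of Theorem 1.** By (F4), we may assume that the characteristic field $X$ is Morse–Smale and has a Lyapunov function. Write the given splitting as $W=W(X',I')$, where $X'$ is a Morse–Smale gradient field.

Apply Theorem 3.1 to $X$ and $X'$. Realize the required stabilizations of $X$ by Proposition 4.3. Stabilizing and isotoping $X'$ does not change the isotopy class of $W(X',I')$. We may therefore assume that $X$ and $X'$ have the same $A$ and $B$ and are joined by a sequence
$$X=X_0,\ X_1,\ \dots,\ X_\ell=X'$$
of slides and neutral moves. Number the index-$n$ zeros consistently along this sequence.

Let $I$ be the set of labels of the positive index-$n$ zeros of $X$. By Lemma 2.1(a) and the hypothesis, $W(X,I)$ and $W(X',I')$ have the same defect. Every splitting satisfies $\chi(W_+)+\chi(W_-)=\chi(\Sigma)$, so their positive halves have the same Euler characteristic. That is,
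$$\chi(A)+(-1)^n|I|=\chi(A)+(-1)^n|I'| .$$
Hence $|I|=|I'|$.

We claim that for each $k$ there is an arbitrarily small perturbation of $\Sigma$ whose characteristic field is layered, has the same $A$, $B$ and types as $X_k$, and has positive set $I$. This holds for $k=0$. A neutral move changes no types, so it requires no perturbation.

Suppose that $X_k\to X_{k+1}$ is a slide. By Lemmas 3.2 and 3.3, it changes the types by (1) for some pairs $(a_i,b_i)$ and $(a_j,b_j)$. The current characteristic field has the same types as $X_k$, so it has markings that give these same pairs. Proposition 4.2 then realizes the same change of types and preserves all signs. This proves the claim.

We thus reach a characteristic field with the types of $X'$ and with positive set $I$. By Lemma 3.4 and Proposition 4.2, we can now permute the types arbitrarily while each zero keeps its sign. Since $|I|=|I'|$, we can arrange that the positive zeros carry exactly the types of the $p_i'$ with $i\in I'$.

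The final field is layered, so it has a Lyapunov function that is negative at the positive zeros and positive at the negative ones. The hypersurface is therefore Weinstein convex. By Lemma 3.5, its splitting is homotopy equivalent to $W$ over $\Sigma$, and isotopic to $W$ if $n\ge3$.

Only finitely many perturbations were used, and each can be made as small as we like. ∎

**Proof of Theorem 2.** Suppose that a contact structure $\xi$ on $\Sigma\times\mathbb R$ has class $J$. Then
$$\xi|_\Sigma\oplus\mathbb C\cong(T\Sigma\oplus\mathbb R^2,J),$$
so $e(\xi)|_\Sigma=c_n(J)$. Necessity in both parts now follows from Lemma 2.1.

Conversely, $J$ defines an almost contact structure on $\Sigma\times\mathbb R$ [Br, Lemma 4.3]. By Gromov's $h$-principle for open manifolds [Gr], this is homotopic to a contact structure. Take any contact structure of class $J$ on $\Sigma\times\mathbb R$, and apply Theorem 1 to $\Sigma\times0$ and $W$.

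Lemma 2.1(b) gives a folded Weinstein structure on the perturbed hypersurface with the required splitting. Its class is $J$, because $f_1$ is isotopic to the inclusion. For $n\ge3$, pull this structure back by a diffeomorphism isotopic to the identity to obtain $R_\pm=W_\pm$ exactly. ∎

## 6. Simply connected 4-manifolds

The next lemma uses handle manipulations from the theory of corks, including the double slide; see [CFHS] and [Ki]. We include a proof for completeness.

**Lemma 6.1.** *A simply connected closed 4-manifold has a splitting with one half contractible and the other simply connected.*

*Proof.* Take a layered field. The groups $F=\pi_1A$ and $F'=\pi_1B$ are free, and $P=F\times F'$. Put $r_k=\partial a_k\in F$ and $s_k=\partial b_k\in F'$. Then
$$\pi_1W_+(X,I)=F/\langle\!\langle r_k:k\in I\rangle\!\rangle,\qquad \pi_1W_-(X,I)=F'/\langle\!\langle s_k:k\notin I\rangle\!\rangle .$$
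All the $r_k$ together normally generate $F$, and all the $s_k$ together normally generate $F'$. Since $P=F\times F'$, we may conjugate $r_k$ and $s_k$ independently before each slide. Let $I_0$ be the original set of index-2 zeros.

*Step 1.* Make $\operatorname{rank}F$ stabilizations of indices $(2,3)$, and let $I$ be the set of new index-2 zeros. They have $r_k=1$. Slide them over the zeros in $I_0$ until their $r_k$ form a basis of $F$. Then $W_+(X,I)$ is contractible, so $H_1(W_-(X,I))=0$. After slides within $I_0$, some of the $s_k$ with $k\in I_0$ are congruent modulo $[F',F']$ to the elements of a basis of the enlarged group $F'$.

*Step 2.* Make $\operatorname{rank}F'$ stabilizations of indices $(1,2)$, and add the new index-2 zeros $q$ to $I$. They have $s_q=1$. Slide the older zeros over them until the $s_q$ form a basis of $F'$. This only multiplies the older $r_k$ by conjugates of the $r_q^{\pm1}$, so $W_+(X,I)$ stays contractible. The $s_k$ with $k\in I_0$ do not change.

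*Step 3.* Slide one of the zeros $q$ over a zero $k\in I_0$ twice, with opposite signs, conjugating $s_q$ but not $r_q$ in between. By (1), this restores $r_q$ and multiplies $s_k$ by
$$(vs_qv^{-1})^{-1}(ws_qw^{-1}),$$
where $v,w\in F'$ are arbitrary. Such elements generate $[F',F']$. We can therefore turn the $s_k$ chosen in Step 1 into a basis of $F'$. Then $W_-(X,I)$ is simply connected, and $W_+(X,I)$ is still contractible. ∎

**Proof of Corollary 3.** A splitting with $W_-$ contractible has defect $\chi(\Sigma)-2=b_2$. By Theorem 2(2) and Lemma 6.1, it remains to decide when there is a stable almost complex structure with $c_2=b_2$.

Since $\pi_3(SO/U)=0$, the first Chern classes of stable almost complex structures on $\Sigma$ are exactly the characteristic elements $c\in H^2(\Sigma;\mathbb Z)$. The signature theorem gives $c^2-2c_2=3\sigma$. So $c_2=b_2$ is equivalent to
$$c^2=2b_2+3\sigma=\sigma+4b_2^+ .$$
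Every characteristic element satisfies $c^2\equiv\sigma\pmod8$. Hence $b_2^+$ must be even.

Conversely, let $b_2^+=2k$. By Donaldson's theorem and the classification of indefinite forms, the intersection form is either diagonal, or even and indefinite.

- If it is diagonal, give $c$ the coefficient $3$ on $k$ of the positive generators and $1$ on all other generators. Then $c^2=\sigma+8k$.
- If it is even and indefinite, then $8\mid\sigma$ and the form has a hyperbolic summand with basis $e,f$. The characteristic element $c=2e+2mf$ has $c^2=8m$, and we take $8m=\sigma+8k$.

For a homotopy sphere, the half $R_+$ so obtained is simply connected and acyclic, hence contractible. ∎
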